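\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{A conjecture on solid circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A packing of circles is called solid if moving finitely many of them can only produce packings congruent to it. In 1968, L.~Fejes T\'oth conjectured that the incircles of the faces of every trihedral Archimedean tiling of the sphere, the Euclidean plane or the hyperbolic plane form a solid packing.

We prove a sharp inequality for polygons containing a disc, in which the area is corrected by a term at each vertex. It yields the conjecture for all Euclidean and hyperbolic tilings. Together with earlier results on the sphere, this settles the conjecture.
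\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be the sphere, the Euclidean plane or the hyperbolic plane of curvature $-1$. A \emph{packing} is a family of closed circular discs in $X$ with disjoint interiors. A \emph{rearrangement} of a packing is a packing obtained from it by moving finitely many discs. A packing is \emph{solid} if it is congruent to each of its rearrangements.

A \emph{trihedral Archimedean tiling} is an edge-to-edge tiling of $X$ by compact convex regular polygons, with three faces at each vertex. Two faces at a vertex determine the third, so their numbers of sides $(n_1,n_2,n_3)$ are the same at all vertices. If one of these numbers is odd, the other two are equal. The tiling is spherical, Euclidean or hyperbolic according as $\sum 1/n_i$ is greater than, equal to or less than $1/2$. The incircles of the faces, which we regard as discs, form a packing. L.~Fejes T\'oth~\cite{LFT} introduced solidity and conjectured that all these packings are solid (see also~\cite{Lag}).

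For the regular tilings $(n,n,n)$, the conjecture follows from the work of Imre~\cite{Imre}. L.~Fejes T\'oth~\cite{LFT} proved it for $(5,6,6)$, and G.~Fejes T\'oth~\cite{GFT} obtained further cases, including hyperbolic ones. Heppes~\cite{Hep} settled $(4,8,8)$ by means of weighted densities. Spherical tilings were studied by Heppes and Kert\'esz~\cite{HK} and by Florian~\cite{Flo}, whose results cover $(4,6,6)$, $(4,6,8)$ and $(4,6,10)$. To our knowledge, the conjecture has remained open in the hyperbolic plane, where the tilings depend on three unbounded parameters.

The classical method compares the cell of each disc with the circumscribed regular polygon having the same number of sides, and then applies Euler's formula. This fails when the radii are far apart. In the tiling $(4,8,8)$ with edge length $2$, a square saves area $0.367\ldots$ by acquiring a fifth side, whereas an octagon needs only $0.334\ldots$ more area to give up a side. We therefore add terms that cancel between neighbouring cells. Hales~\cite{Hal} used such terms along edges in his proof of the honeycomb conjecture; ours are placed at vertices.

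Let $P$ be a compact convex polygon containing a disc $B$. For a vertex $V$ of $P$, let $\theta_V$ be the interior angle at $V$, and let $t_V$ be the length of a tangent segment from $V$ to $B$. Given a function $\mu$, we put
\begin{equation}\label{eq:Phi}
\Phi(P)=\area(P)+\sum_V\mu(t_V)\Bigl(\theta_V-\frac{2\pi}{3}\Bigr).
\end{equation}
Our main result says that a single function $\mu$ serves discs of many sizes at once.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be the Euclidean or the hyperbolic plane and let $\rho>0$. In the hyperbolic case, assume $\tanh\rho\le\frac12$. There is a positive function $\mu$, depending only on $X$ and $\rho$, with the following property. Suppose $R$ is a regular $n$-gon with side length $2\rho$ and incircle $B$, such that
\begin{enumerate}
\item $n\ge4$ and
\item the interior angle of $R$ is at least $2\arccos\frac34\approx82.8^\circ$.
\end{enumerate}
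Then $\Phi(P)\ge\Phi(R)$ for every compact convex polygon $P\supset B$. Equality holds only if $P$ is a regular $n$-gon circumscribed about $B$.
\end{theorem}

The first consequence is the conjecture of Fejes T\'oth. For seven spherical tilings we quote the results above; all other cases are proved here.

\begin{cor}\label{cor:conj}
The incircles of the faces of every trihedral Archimedean tiling form a solid packing. In the Euclidean and hyperbolic planes, every rearrangement of this packing coincides with it.
\end{cor}

The second is a sharp bound for packings of unequal discs on surfaces.

\begin{cor}\label{cor:surface}
Let $R_1,\dots,R_k$ be regular hyperbolic polygons satisfying the hypotheses of Theorem~\ref{thm:main} with a common $\rho$. Suppose that the mean of their angles, taken over all their vertices, is at least $\frac{2\pi}3$. If copies of their incircles are packed in a closed hyperbolic surface $\Sigma$, then
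$$\area(\Sigma)\ge\sum_{i=1}^k\area(R_i).$$
Equality holds exactly when the discs are the incircles of a trihedral tiling of $\Sigma$ by copies of $R_1,\dots,R_k$.
\end{cor}

Fejes T\'oth made a companion conjecture on coverings by circumcircles, which we do not treat.

\section{Cells of circle packings}\label{sec:2}
In this section, we prove two geometric lemmas, define $\mu$, and state the proposition on which the main theorem rests. Except in \S\ref{sec:4}, the space $X$ is Euclidean or hyperbolic.

\begin{lemma}\label{lem:hyp}
If a trihedral Archimedean tiling of $X$ has no triangular face, then its faces satisfy the hypotheses of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Let $2\rho$ be the edge length, and let $2\beta_1,2\beta_2,2\beta_3$ be the angles at a vertex. Put $s_i=\cos(\pi/n_i)\in[1/\sqrt2,1)$. Then $\sin\beta_i=s_i/\cosh\rho$, with the denominator omitted in the Euclidean case. As $\sum\beta_i=\pi$, the $\beta_i$ are the angles of a Euclidean triangle with sides $s_i$. Hence
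$$\cos\beta_1\le\frac{s_2^2+s_3^2-\frac12}{2s_2s_3}\le\frac34,$$
since the middle expression increases with $s_2$ and $s_3$ on $[1/\sqrt2,1]$. The same holds for $\beta_2$ and $\beta_3$. Some $\beta_i$ lies in $[\pi/3,\pi/2)$, so in the hyperbolic case $\cosh\rho<2/\sqrt3$, that is, $\tanh\rho<\frac12$.
\end{proof}

Consider a packing of discs $B_i$ with centres $O_i$ and radii $r_i$. The \emph{power} of a point $V$ with respect to $B_i$ is $d(V,O_i)^2-r_i^2$ in the Euclidean plane and $\cosh d(V,O_i)/\cosh r_i$ in the hyperbolic plane. Outside $B_i$ it equals $t^2$ or $\cosh t$ respectively, where $t$ is the tangent length. The \emph{cell} $P_i$ consists of the points whose power is least with respect to $B_i$.

\begin{lemma}\label{lem:cells}
Suppose the radii take finitely many values and all points of $X$ lie within a bounded distance of the packing. Then the cells are convex polygons of bounded diameter which tile $X$ edge-to-edge, and $B_i\subset P_i$. If $\mu>0$, then the terms contributed by a given vertex $V$ to the quantities $\Phi(P_i)$ have sum at most $0$, with equality exactly when three cells meet at $V$.
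\end{lemma}
\begin{proof}
Differences of Euclidean powers are affine functions, and hyperbolic powers are linear functions in the hyperboloid model. So the cells are convex and meet face-to-face. By the hypotheses, they are uniformly bounded and locally finite. A point of $B_i$ is interior to no other disc, so it belongs to $P_i$. If $d\ge3$ cells meet at $V$, then $t_V$ is the same for all of them, and the sum in question is $\mu(t_V)(2\pi-2\pi d/3)$.
\end{proof}

Now fix $\rho$, $R$ and $B$ as in Theorem~\ref{thm:main}. Put $\varepsilon=\tanh^2\rho\le\frac14$ in the hyperbolic case and $\varepsilon=0$ in the Euclidean case. Let
$$C(t)=\cosh(\sqrt\varepsilon\,t),\qquad S(t)=\sinh(\sqrt\varepsilon\,t)/\sqrt\varepsilon,\qquad T=S/C.$$
Here and below, expressions at $\varepsilon=0$ are understood as limits. We rescale the metric so that the curvature is $-\varepsilon$ and $T(\rho)=1$. This multiplies areas by a constant, which can be absorbed into $\mu$.

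Write $\varepsilon=\sin^2g$, where $0\le g\le\pi/6$. We define
\begin{equation}\label{eq:mu}
\mu(t)=\mu_0M(x),\qquad x=T(t),\qquad \mu_0=\frac{1-g\cot g}{\varepsilon},
\end{equation}
where $M(1)=1$ and the derivative $m=M'$ is
$$m(x)=\begin{cases}x(1.26-0.26x),&0\le x\le1,\\ 1,&x\ge1.\end{cases}$$
Thus $\mu$ is positive, increasing, of class $C^1$ and independent of $n$. Since $m(x)\ge x$ on $[0,1]$, we have $M(x)\le(1+x^2)/2$ there.

Let $O$ and $r$ be the centre and radius of $B$. A point $V$ at distance $D\ge r$ from $O$, with tangent length $t$, spans a right triangle with $O$ and a point of tangency. Let $\alpha$ be its angle at $O$, let $\frac\pi2-\gamma$ be its angle at $V$, and let $a=(\gamma-\alpha)/\varepsilon$ be its area. At a vertex of $R$, we have $x=1$ and $\alpha=\alpha_0:=\pi/n$; we denote the value of $\gamma$ there by $\gamma_0$. Hypothesis (2) reads $\sin\gamma_0\le\frac34$. The trigonometry of right triangles gives
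\begin{equation}\label{eq:trig}
\begin{gathered}
\tan\alpha=\frac{x}{S(r)}=x\tan\alpha_0,\qquad C(D)=\frac{C(r)}{\sqrt{1-\varepsilon x^2}},\qquad \tan\gamma=C(D)\tan\alpha,\\
\sin\gamma=C(r)\sin\alpha,\qquad \cos\gamma=\cos\alpha\sqrt{1-\varepsilon x^2},
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:der}
\frac{d\gamma}{d\alpha}=C(D),\qquad \frac{da}{d\alpha}=\frac{C(D)-1}{\varepsilon},\qquad \frac{dD}{d\alpha}=S(D)\tan\gamma.
\end{equation}
We regard all these quantities as functions of $\alpha$ and define
$$\varphi(\alpha)=a+\mu\cdot\Bigl(\frac\pi6-\gamma\Bigr),\qquad F(N)=N\varphi\Bigl(\frac\pi N\Bigr).$$
The regular $N$-gon circumscribed about $B$ has $\Phi=2F(N)$. By~\eqref{eq:der},
\begin{equation}\label{eq:p}
\varphi'=p+\Bigl(\frac\pi6-\gamma\Bigr)\frac{d\mu}{d\alpha},\qquad\text{where } p=\frac{C(D)-1}\varepsilon-\mu\,C(D).
\end{equation}

For fixed $0<k<1$, the ratio $\tan(kw)/\tan w$ decreases on $(0,\pi/2)$. So $\tan\frac\pi{n+1}/\tan\frac\pi n$ increases with $n$. Evaluating it at $n=3,5,7$, we find that on the interval $\frac\pi{n+1}\le\alpha\le\frac\pi{n-1}$,
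\begin{equation}\label{eq:range}
x\le\sqrt3,\qquad x>0.79\ \text{ if } n\ge5,\qquad x>0.86\ \text{ if } n\ge7.
\end{equation}
As $x$ ranges over $[0,1/\sqrt\varepsilon)\supset[0,2)$, both $F(n-1)$ and $F(n+1)$ are defined.

\begin{prop}\label{prop:key}
With this notation,
\begin{enumerate}
\item[(a)] $p$ is strictly increasing and $\varphi$ is strictly convex, and
\item[(b)] $F(n-1)>F(n)$ and $F(n+1)>F(n)$.
\end{enumerate}
\end{prop}

In \S\ref{sec:3} and \S\ref{sec:4}, we deduce the results of the introduction from Proposition~\ref{prop:key}. Part (a) is proved in \S\ref{sec:5}, and part (b) in \S\ref{sec:6} and \S\ref{sec:7}.

\section{Proof of Main Theorem}\label{sec:3}
We begin by comparing an arbitrary polygon with a regular one.

\begin{lemma}\label{lem:reduce}
Every compact convex $N$-gon $P\supset B$ satisfies $\Phi(P)\ge2F(N)$. Equality holds only if $P$ is regular and circumscribed about $B$.
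\end{lemma}
\begin{proof}
Split each side of $P$ at its point nearest to $O$. This gives $2N$ segments, some of which may be single points. Let $J=V'V$ be one of them, with $V'$ the splitting point, and let $\chi$ be the angle it subtends at $O$. For $Z\in J$, let $\frac\pi2-\eta(Z)$ be the non-obtuse angle between $OZ$ and the line containing the side. Writing $\mu(Z)$ for $\mu(t_Z)$, put
$$E(J)=\area(OV'V)+\mu(V)\Bigl(\frac\pi6-\eta(V)\Bigr)+\mu(V')\eta(V').$$
If $V'$ is interior to the side, then $\eta(V')=0$. If $V'$ is an endpoint, the triangle spanned by $O$ and the side has angle $\frac\pi2+\eta(V')$ there, and the one-point segment contributes $\frac\pi6\mu(V')$. It follows that $\Phi(P)=\sum_JE(J)$.

We claim that $E(J)\ge\varphi(\chi)$. Parametrize $J$ by the polar angle $\psi\in[\psi_0,\psi_0+\chi]$, $\psi_0\ge0$, measured from the perpendicular from $O$ to the line. Let $h\ge r$ be the length of this perpendicular. Since $\cos\psi=T(h)/T(D)$ and $\cos\eta=S(h)/S(D)$, each point $Z\in J$ satisfies
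$$\psi\le\alpha(Z),\qquad \eta\le\gamma(Z).$$
Formulas~\eqref{eq:der} hold along $J$ with $(\psi,\eta)$ in place of $(\alpha,\gamma)$. Therefore $0\le d\mu/d\psi\le d\mu/d\alpha$ at $Z$, and
\begin{equation}\label{eq:E}
E(J)=\frac\pi6\mu(V')+\int_Jp\,d\psi+\int_J\Bigl(\frac\pi6-\eta\Bigr)d\mu .
\end{equation}
With $s_+=\max\{s,0\}$, define
$$q(\alpha)=p-\Bigl(\gamma-\frac\pi6\Bigr)_+\frac{d\mu}{d\alpha},\qquad k(\alpha)=\frac\pi6\mu(0)+\int_0^\alpha\Bigl(\frac\pi6-\gamma\Bigr)_+d\mu .$$
By~\eqref{eq:p}, we have $\varphi(\chi)=\int_0^\chi q+k(\chi)$. The continuous function $q$ equals $p$ where $\gamma\le\frac\pi6$ and $\varphi'$ where $\gamma\ge\frac\pi6$. So it is strictly increasing by Proposition~\ref{prop:key}(a). Hence
\begin{equation}\label{eq:q}
\int_Jp\,d\psi-\int_J\Bigl(\eta-\frac\pi6\Bigr)_+d\mu\ \ge\int_Jq(\alpha(Z))\,d\psi\ \ge\int_Jq(\psi-\psi_0)\,d\psi=\int_0^\chi q .
\end{equation}
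Moreover, $\frac\pi6\mu(V')\ge k(\alpha(V'))$ and $\eta\le\gamma$ give
$$\frac\pi6\mu(V')+\int_J\Bigl(\frac\pi6-\eta\Bigr)_+d\mu\ \ge\ k(\alpha(V))\ \ge\ k(\chi).$$
Adding these two inequalities and using~\eqref{eq:E} proves the claim.

The $2N$ angles $\chi$ sum to $2\pi$, so Jensen's inequality gives $\Phi(P)\ge2N\varphi(\pi/N)$. If equality holds, then every $\chi$ equals $\pi/N$, and equality in~\eqref{eq:q} forces $\alpha(V')=0$. Thus every side touches $B$, and $P$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\varphi$ is strictly convex, so is $F(N)=N\varphi(\pi/N)$ as a function of a real variable. By Proposition~\ref{prop:key}(b), we have $F(N)>F(n)$ for every integer $N\ne n$ in its domain. As $\Phi(R)=2F(n)$, the theorem follows from Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
Lift the packing to the hyperbolic plane, and let $P_i$ be the cell of one lift of the $i$-th disc. Lemma~\ref{lem:cells}, Theorem~\ref{thm:main} and the hypothesis on the mean angle give, in turn,
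$$\area(\Sigma)=\sum\area(P_i)\ge\sum\Phi(P_i)\ge\sum\Phi(R_i)\ge\sum\area(R_i).$$
Equality forces three cells to meet at each vertex, and each $P_i$ to be a copy of $R_i$ circumscribed about its disc. The converse is clear.
\end{proof}

\begin{cor}\label{cor:plane}
Let $\mathcal T$ be a Euclidean or hyperbolic trihedral Archimedean tiling without triangular faces. Then every rearrangement of its packing of incircles coincides with that packing.
\end{cor}
\begin{proof}
The incircles of adjacent faces touch the common edge at its midpoint, so they have equal powers along that edge. Hence each cell is contained in the corresponding face $R_i$. As the cells cover $X$, they are the faces.

Let $P_i$ be the cells of a rearrangement. Then $P_i=R_i$ for all but finitely many $i$. Choose a finite set $I$ of indices so large that every cell with index outside $I$, and every cell meeting such a cell, is unchanged together with its disc. Then $\sum_I\area(P_i)=\sum_I\area(R_i)$. A vertex of a cell with index outside $I$ contributes equally to $\sum_I\Phi(P_i)$ and $\sum_I\Phi(R_i)$. By Lemma~\ref{lem:cells}, every other vertex contributes at most $0$ to the first sum and exactly $0$ to the second. Thus
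$$\sum_{i\in I}\Phi(P_i)\le\sum_{i\in I}\Phi(R_i).$$
By Lemma~\ref{lem:hyp} and Theorem~\ref{thm:main}, equality holds, all the $P_i$ are regular and circumscribed about their discs, and three of them meet at each vertex.

If two adjacent faces belong to both tilings, then so does the third face at either end of their common edge, because a regular polygon is determined by two consecutive sides. The tilings agree outside a bounded set and their edge graphs are connected, so they agree everywhere.
\end{proof}

\section{Triangular faces and spherical tilings}\label{sec:4}
In this section, we finish the proof of Corollary~\ref{cor:conj}. We use the following known cases.

\begin{theorem}[\cite{LFT,Imre,Flo}]\label{thm:known}
The incircles of each of the spherical tilings $(3,3,3)$, $(4,4,4)$, $(5,5,5)$, $(5,6,6)$, $(4,6,6)$, $(4,6,8)$ and $(4,6,10)$ form a solid packing.
\end{theorem}

The prisms have also been studied before (see~\cite{Flo}). For completeness, we give a direct argument.

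\begin{lemma}\label{lem:prism}
For $n\ge5$, the incircles of $(4,4,n)$ form a solid packing.
\end{lemma}
\begin{proof}
There are $n$ discs of radius $r=\pi/n$ and two of radius $\frac\pi2-r$. If the large discs of a rearrangement have antipodal centres, then the small centres are equally spaced on the equator, as required. Otherwise, the small centres lie in a lune of angle at most $2r$. We show that this is impossible.

Let $\theta_1\le\dots\le\theta_n$ be their colatitudes, measured from a tip of the lune. If two centres have mean colatitude $w$, and differ by $\Delta\ge0$ in colatitude and by $\omega\in[0,2r]$ in longitude, then their distance $d\ge2r$ satisfies
$$\cos^2\tfrac\Delta2\cos^2\tfrac\omega2+\cos^2w\,\sin^2\tfrac\omega2=\cos^2\tfrac d2\le\cos^2r .$$
The left side is non-increasing in $\omega$, so $\sin w\ge\sin\frac\Delta2\ge|\cos w|\tan r$. Also $\Delta^2+\omega^2\ge4r^2$, since $\cos s\cos t\ge\cos\sqrt{s^2+t^2}$ for $s,t\in[0,\frac\pi2]$. Among any three centres, two have $\omega\le r$, so $\theta_{j+2}-\theta_j\ge\sqrt3\,r$. Hence the numbers $w_j=(\theta_j+\theta_{j+1})/2$, $1\le j<n$, satisfy
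\begin{equation}\label{eq:steps}
r\le w_j\le\pi-r,\qquad w_{j+1}-w_j\ge\max\bigl\{\tfrac{\sqrt3}2r,\ (|\cos w_j|+|\cos w_{j+1}|)\tan r\bigr\}.
\end{equation}

Let $n\le15$ and $c=\frac\pi2-\frac{\sqrt3\pi}4$. Since $w_{n-2}-w_2\ge(n-4)\frac{\sqrt3}2r$, we may choose the tip so that $w_2\le c+\sqrt3\,r$. Then $r\le w_1\le c+\frac{\sqrt3}2r$, and~\eqref{eq:steps} gives
$$\bigl(\cos(c+\tfrac{\sqrt3}2r)+\cos(c+\sqrt3\,r)\bigr)\tan r\le c+(\sqrt3-1)r.$$
This is false for $n=5$, where the sides are $0.72\ldots$ and $0.67\ldots$. Replacing $\tan r$ by $r$ makes the left side smaller and concave in $r$. The resulting inequality fails for $n=6$ ($0.64\ldots>0.59\ldots$) and for $n=15$ ($0.369\ldots>0.363\ldots$), hence for all $n$ in between.

Let $n\ge16$, and put $w_0=0$, $w_n=\pi$. The $n$ steps $w_{j+1}-w_j$ have mean $r$. A step shorter than $r$ falls short by at most $0.134r$ and has an endpoint in $(\frac\pi3,\frac{2\pi}3)$. There are at most $0.385n+2$ such steps, so the total shortfall is at most $2(0.026n+0.135)r$. Take $j=\lceil n/6\rceil$. If $w_j\le\frac\pi4$, then $w_j-jr\ge(\sqrt2-1)(j-1)r$ by~\eqref{eq:steps}. Otherwise $w_j-jr>(\frac n4-j)r$. For $n\ge16$, both bounds exceed $(0.026n+0.135)r$. The same estimate applies to the last $j$ steps. So the total excess is larger than the total shortfall, a contradiction.
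\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
By Corollary~\ref{cor:plane}, Theorem~\ref{thm:known} and Lemma~\ref{lem:prism}, only the tilings $(3,2l,2l)$, $l\ge2$, remain. For $l\ge3$, their large discs are the incircles of $(l,l,l)$. For $l=2$, they are three spherical discs of radius $\frac\pi3$, whose centres must be equally spaced on a great circle. So in a rearrangement the large discs occupy their original positions, up to an isometry if $X$ is the sphere.

The large centres are the vertices of a tiling by equilateral triangles (hemispheres if $l=2$), whose circumradius is the sum of the two radii. Every point of such a triangle other than its centre is closer than this to some vertex. Hence each small disc is centred at the centre of a triangle, and the finitely many moved discs refill the vacated places.
\end{proof}

It remains to prove Proposition~\ref{prop:key}.

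\section{Estimates for circumscribed polygons}\label{sec:5}
In this section, we prove Proposition~\ref{prop:key}(a) and estimate the derivative of $F$ at $n$. The notation is that of \S\ref{sec:2}. Put
$$z=\frac{1/\mu_0-\varepsilon M}{1-\varepsilon x^2},\quad U=z-\frac{2m}x,\quad W=m'\sec^2\alpha+\frac{2m}x\tan^2\alpha,\quad G=\Bigl(\gamma-\frac\pi6\Bigr)\cot\gamma .$$
Differentiating~\eqref{eq:p} with the help of~\eqref{eq:trig} and~\eqref{eq:der}, we get $dp/dx=\mu_0C(D)(zx-m)$ and, for $x\ne0,1$,
\begin{equation}\label{eq:second}
\varphi''=\mu_0\cot^2\alpha_0\sec^2\alpha\cdot Q,\qquad Q=U\tan\gamma+W\Bigl(\frac\pi6-\gamma\Bigr)=(U-GW)\tan\gamma .
\end{equation}
With $y=1-x$, the definition of $m$ gives
\begin{equation}\label{eq:W}
W=\begin{cases}0.74+0.52y+(2.74+1.04y)\tan^2\alpha,&x<1,\\ 2x\tan^2\alpha_0,&x>1.\end{cases}
\end{equation}
We will use the standard expansion
\begin{equation}\label{eq:series}
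\frac{w}{\sin w\cos w}=\sum_{j\ge0}c_j\sin^{2j}w,\qquad c_0=1,\quad c_j=\frac{2j}{2j+1}c_{j-1}.
\end{equation}
At $w=g$, it yields $\mu_0=\sum_{j\ge0}c_j\varepsilon^j/(2j+3)=\frac13+\frac2{15}\varepsilon+\frac8{105}\varepsilon^2+\cdots$. The coefficients decrease and $\varepsilon\le\frac14$, so
\begin{equation}\label{eq:mu0}
\frac13\le\mu_0\le\frac13+\frac{2\varepsilon}{15}+0.102\,\varepsilon^2\le\frac1{3-4\varepsilon/3}.
\end{equation}

\begin{lemma}\label{lem:UG}
For all $x>0$, we have $U>0$ and $G\le0.31$. Furthermore:
\begin{enumerate}
\item If $x\ge1$, then $U\ge3-2/x$.
\item If $x\le1$, then $U\ge1-1.19y$ and $G\le0.287-0.15y$.
\item If $0.86\le x\le1$, then $U\ge1-0.52y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:mu0},
$$z-3\ge\frac{\varepsilon\,(3x^2-\frac43-M)}{1-\varepsilon x^2}.$$
For $x\ge1$ we have $M=x$, so $z\ge3$, which is (1). For $x\le1$ we have $M\le(1+x^2)/2$, so
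$$z\ge3-\frac{(11-15x^2)_+}{6(4-x^2)}.$$
Thus $z\ge3$ for $x\ge0.86$, and $z\ge3-\frac{11}{24}>2.54$ throughout. Also $z\ge3-\frac23y$, because $4x^3+11x^2-16x+5>0$ on $[0,1]$ (its minimum is $0.19\ldots$). As $U=z-2-0.52y$, all the bounds on $U$ follow.

The function $\gamma-\frac\pi6-0.31\tan\gamma$ is largest where $\cos^2\gamma=0.31$, and its value there is less than $-0.005$. So $G\le0.31$. Next, the tangent line to $\arctan$ at $3/\sqrt7$ gives $\gamma-\frac\pi6\le\frac7{16}\tan\gamma-0.1716$. For $x\le1$, formulas~\eqref{eq:trig} and $\sin\gamma_0\le\frac34$ give
\begin{equation}\label{eq:tan}
\tan\gamma\le x\tan\gamma_0\le3x/\sqrt7 .
\end{equation}
Hence $G\le\frac7{16}-0.151/x\le0.287-0.15y$, as $1/x\ge1+y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(a)]
Since $zx-m=xU+m>0$, the function $p$ is strictly increasing. As $\varphi$ is $C^1$, it now suffices to show that $Q>0$ for $x\ne0,1$. This is clear if $\gamma\le\frac\pi6$, so assume $\gamma>\frac\pi6$. Note that $\tan\alpha\le x$, because $n\ge4$.

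For $x>1$, we have $x(U-GW)\ge3x-2-2G\tan^2\alpha$. If $x\le3$, this is at least $3x-2-0.62x^2>0$. If $x\ge3$, we use $G\tan\alpha\le\gamma-\frac\pi6<\frac\pi3$ and obtain the lower bound $3x-2-\frac{2\pi}3x>0$.

For $x<1$, inequality~\eqref{eq:tan} forces $y<\frac12$. By~\eqref{eq:W},
$$W\le3.48-3.92y+0.66y^2+1.04y^3\le3.48-3.33y .$$
Therefore
$$U-GW\ge1-1.19y-(0.287-0.15y)(3.48-3.33y).$$
The right side is concave in $y$. It equals $0.00124$ at $y=0$ and $0.02022$ at $y=\frac12$, so it is positive.
\end{proof}

Now put
$$\lambda=\frac{\alpha_0\varphi'(\alpha_0)-\varphi(\alpha_0)}{\mu_0},\qquad \sigma=\frac{2\alpha_0}{\sin2\alpha_0}-1 .$$
By Taylor's theorem and~\eqref{eq:second}, for each choice of sign there is a point $\xi$ strictly between $\alpha_0$ and $\frac{\pi}{n\pm1}$ such that
\begin{equation}\label{eq:taylor}
\frac{F(n\pm1)-F(n)}{\mu_0}=\mp\lambda+\frac{\Theta\,Q(\xi)}{2(n\pm1)},\qquad \Theta=(\alpha_0\cot\alpha_0\sec\xi)^2 .
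\end{equation}

\begin{lemma}\label{lem:lambda}
We have $\sigma<6.58/(n^2-5)$ and
$$\sigma\Bigl(\frac\pi6-\gamma_0\Bigr)\le\lambda\le\sigma\Bigl(\frac\pi6-\frac34\gamma_0\Bigr).$$
In particular, $F(n+1)>F(n)$ whenever $\gamma_0\ge\frac{2\pi}9$.
\end{lemma}
\begin{proof}
The Taylor polynomial of degree seven for the sine gives $(1+\frac{v^2}{24})\sin v\ge v(1-\frac{v^2}8)$ on $[0,\frac\pi2]$. At $v=2\alpha_0$, this says $\sigma\le\frac{2\pi^2/3}{n^2-\pi^2/2}$, which proves the first claim.

For the bounds on $\lambda$, we may assume $\varepsilon>0$, by continuity. Let $f(w)=(\tan w)/w$. From~\eqref{eq:mu}, \eqref{eq:trig} and~\eqref{eq:p}, we obtain
$$\lambda=\gamma_0(Y-1)+\sigma\Bigl(\frac\pi6-\gamma_0\Bigr),\qquad Y=\frac{f(\gamma_0)/f(\alpha_0)-1}{f(g)-1}.$$
So we must show that $0\le Y-1\le\sigma/4$.

Regard $L=\log f(w)$ as a function of $u=-\log\cos w$, for $0\le w\le\gamma_0$. Recall that $w\cot w=1-\sum_{j\ge1}b_jw^{2j}$, where $b_j=2\zeta(2j)/\pi^{2j}$. Then
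$$L'=\csc^2w-\frac{\cot w}w=\sum_{j\ge1}2jb_jw^{2j-2}\ge\frac23,\qquad L''=w\cot w\sum_{j\ge2}4j(j-1)b_jw^{2j-4}.$$
The last series starts with $\frac8{45}$, and the ratio of successive coefficients is at most $3/\pi^2<\frac13$. As $w\cot w\le1-w^2/3$, it follows that $0\le L''\le\frac8{45}$.

Let $u_1=-\log\cos\alpha_0$ and $u_2=-\log\cos g$. Since $\cos\gamma_0=\cos\alpha_0\cos g$, we have $f(\gamma_0)=f(\alpha_0)f(g)e^\delta$, where $\delta=L(u_1+u_2)-L(u_1)-L(u_2)$ satisfies $0\le\delta\le\frac8{45}u_1u_2<0.009$. Also $f(g)<1.11$ and $f(g)-1\ge L(u_2)\ge\frac23u_2$. Hence
$$0\le Y-1=\frac{f(g)(e^\delta-1)}{f(g)-1}\le1.11\cdot1.01\cdot\frac4{15}u_1\le\frac{u_1}3 .$$
Finally, $u_1=\sum_{j\ge1}\sin^{2j}\alpha_0/(2j)\le\frac34\sigma$ by~\eqref{eq:series}, because $jc_j\ge c_1=\frac23$ for $j\ge1$. This proves the bounds on $\lambda$. The last assertion follows from~\eqref{eq:taylor} and $Q>0$.
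\end{proof}

\section{Case $n=4$}\label{sec:6}
For the square, we compare $F(3)$ with $F(4)$ directly.

\begin{lemma}\label{lem:four}
Proposition~\ref{prop:key}(b) holds for $n=4$.
\end{lemma}
\begin{proof}
As $\gamma_0\ge\frac\pi4>\frac{2\pi}9$, Lemma~\ref{lem:lambda} gives $F(5)>F(4)$. Here $S(r)=1$, so $\sin^2\gamma=(1+\varepsilon)\sin^2\alpha$, and $\sin\gamma_0\le\frac34$ means $\varepsilon\le\frac18$. It follows that
\begin{align*}
4a(\tfrac\pi4)&=\frac{2\arcsin\varepsilon}\varepsilon\le2.01,\\
3a(\tfrac\pi3)&=\frac3{2\varepsilon}\Bigl(\arcsin\frac{1+3\varepsilon}2-\frac\pi6\Bigr)\ge\frac{3\sqrt3}2\Bigl(1+\frac\varepsilon2\Bigr),
\end{align*}
where the last step uses the second-order Taylor polynomial of $\arcsin$ at $\frac12$. By~\eqref{eq:mu0}, we have $\frac13\le\mu_0\le\frac13+0.15\varepsilon<0.353$. Since $\varphi=(1-\varepsilon\mu)a+\mu\cdot(\frac\pi6-\alpha)$,
\begin{align*}
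F(3)-F(4)&=3a(\tfrac\pi3)(1-\sqrt3\,\varepsilon\mu_0)-4a(\tfrac\pi4)(1-\varepsilon\mu_0)-\bigl(\tfrac{\sqrt3\pi}2-\tfrac\pi3\bigr)\mu_0\\
&\ge2.598(1+\tfrac\varepsilon2)(1-0.612\varepsilon)-2.01(1-\tfrac\varepsilon3)-1.674(\tfrac13+0.15\varepsilon)\\
&\ge0.03+0.12\varepsilon-0.8\varepsilon^2>0.\qedhere
\end{align*}
\end{proof}

\section{The General Case}\label{sec:7}
We now complete the proof of Proposition~\ref{prop:key}. Throughout, $x,y,\gamma,U,W,G$ and $Q$ are evaluated at the point $\xi$ of~\eqref{eq:taylor}.

\begin{proof}[Proof of Proposition~\ref{prop:key}(b)]
By Lemma~\ref{lem:four}, we may assume $n\ge5$.

\emph{Removing a side.} Here $\xi>\alpha_0$, so $1<x\le\sqrt3$, $\gamma>\gamma_0$ and $\Theta\ge(\alpha_0/\sin\alpha_0)^2$. By Lemma~\ref{lem:UG}, formula~\eqref{eq:W} and $\tan^2\alpha_0<0.53$,
$$Q\ge\Bigl(3-\frac2x-0.33x\Bigr)\tan\gamma\ge0.67\tan\gamma_0 .$$
Lemma~\ref{lem:lambda}, together with Lemma~\ref{lem:UG}(2) at $\alpha_0$, gives $-\lambda\le0.287\sigma\tan\gamma_0$. By~\eqref{eq:taylor}, it suffices to check that
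$$0.67\,\Theta>0.574(n-1)\sigma .$$
For $n=5$, we have $\Theta>1.14$ and $\sigma<0.322$, so the left side exceeds $0.76$ and the right side is below $0.74$. For $n\ge6$, we have $\Theta>1$ and $(n-1)\sigma<1.07$, so the right side is below $0.62$. Thus $F(n-1)>F(n)$.

\emph{Adding a side.} By Lemma~\ref{lem:lambda} and~\eqref{eq:taylor}, we may assume $\gamma_0<\frac{2\pi}9$, and it suffices to prove
\begin{equation}\label{eq:goal}
\Theta\,Q>2(n+1)\,\sigma\Bigl(\frac\pi6-\frac34\gamma_0\Bigr).
\end{equation}
Here $\frac\pi{n+1}<\xi<\alpha_0$ and $\gamma<\gamma_0$. For $n=5$, direct evaluation gives $\Theta>0.99$. For $n\ge6$, we have $\Theta\ge1$, because
$$w\cot w\ge1-0.34w^2\ge\cos(6w/7)\qquad\text{for }0<w\le\pi/6 .$$
By~\eqref{eq:W}, we always have $W\ge0.74$, and $W\ge0.74+2.74\tan^2\frac\pi{13}>0.9$ if $n\le12$. From~\eqref{eq:second} and the convexity of the tangent,
\begin{equation}\label{eq:Q}
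Q\ge\begin{cases}\frac\pi6\min\{U,W\},&\gamma\le\frac\pi6,\\[2pt] \frac{U}{\sqrt3}-\bigl(W-\frac43U\bigr)\bigl(\gamma-\frac\pi6\bigr),&\gamma>\frac\pi6 .\end{cases}
\end{equation}

Suppose $n=5$ or $6$, and put $d=\gamma_0-\frac\pi6\ge0$. By~\eqref{eq:range}, we have $y<0.21$, so $U>0.75$ and $0.9<W<2.5$. In both cases of~\eqref{eq:Q}, we get $Q\ge0.39-1.5d$, and so $\Theta Q>0.386-1.5d$. For $n=6$, we have $\sigma<0.21$, and the right side of~\eqref{eq:goal} is at most $0.385-2.2d$. For $n=5$, it is at most $0.506-2.89d$, and $d\ge\frac\pi{30}$. So~\eqref{eq:goal} holds for both values of $n$.

Suppose $n\ge7$. By~\eqref{eq:range}, we have $y<0.14$, so $U>0.92$ and $W<1.5$. As $\gamma-\frac\pi6<\frac\pi{18}$, the second expression in~\eqref{eq:Q} exceeds $0.48>0.9\cdot\frac\pi6$. Therefore
$$\frac6\pi\,\Theta\,Q\ge\begin{cases}0.9,&7\le n\le12,\\ 0.74,&n\ge13.\end{cases}$$
Since $\gamma_0\ge\pi/n$, the right side of~\eqref{eq:goal} is at most $\frac\pi6H_n$, where
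$$H_n=\frac{6.58\,(n+1)(2n-9)}{n(n^2-5)}.$$
For $n=7,\dots,12$, the values of $H_n$ are less than $0.86$, $0.88$, $0.87$, $0.84$, $0.81$ and $0.77$ respectively. For $n\ge13$, we have $H_n<0.74$, because $0.74n^3-13.16n^2+42.36n+59.22$ is positive at $n=13$ and increasing from there on. This proves~\eqref{eq:goal}, and hence $F(n+1)>F(n)$.
\end{proof}

\end{document}
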